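# Sharp crossing velocities and weak disorder for random walks in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosygina and Mountford proved that a random walk conditioned to cross an i.i.d. nonnegative potential is ballistic under the annealed law. In every dimension $d\ge2$ we determine the optimal constant in their theorem, up to a factor depending only on $d$. We also find its exact asymptotics for small potentials, which answers a question of Mountford and Mourrat. For $d\ge4$ and small integrable potentials, we prove that the quenched crossing velocity exists and equals the annealed one, and that the quenched and annealed Lyapunov exponents coincide. The potential need not be bounded away from zero. This settles a problem posed by Kosygina and Mountford and by Ioffe.

## 1. Introduction

Let $d\ge2$, and let $V(x)$, $x\in\mathbb Z^d$, be i.i.d. $[0,\infty]$-valued variables under $\mathbb P$. We always assume
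$$\varepsilon:=\mathbb E[1-e^{-V}]\in(0,1).$$
Let $S$ be simple random walk, with law $P^x$ (and $P=P^0$), and let $\tau_y$ be its hitting time of $y$. Put
$$Z^\omega(x,y)=E^x\Big[e^{-\sum_{n<\tau_y}V(S_n)};\tau_y<\infty\Big],\qquad Z^\omega_y=Z^\omega(0,y),\qquad Z_y=\mathbb EZ_y^\omega .$$
Normalizing this weight with respect to $P$ gives the quenched law $Q_y^\omega$. Normalizing it with respect to $\mathbb P\otimes P$ gives the annealed law $Q_y$.

The annealed Lyapunov exponent is the norm $\beta_V(x)=-\lim n^{-1}\log Z_{\lfloor nx\rfloor}$. When $\mathbb EV<\infty$, the quenched exponent $\alpha_V$ is defined in the same way from $Z^\omega$; see [Ze, F1]. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the sup norm, $\hat y=y/|y|$, and $B(x,r)=\{z\in\mathbb Z^d:\|z-x\|<r\}$.

### Previous results

**Velocity.** Kosygina and Mountford [KM] proved that $\limsup E_{Q_y}\tau_y/|y|\le C$, with an unspecified constant depending on the law of $V$. Ioffe and Velenik [IV2] proved a law of large numbers and a central limit theorem for the length of annealed paths ending at $y$, again for a fixed law.

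The small-potential asymptotics of the Lyapunov exponents were found in [KMZ] for integrable potentials, and in [MM1, MM2] for non-integrable finite potentials when $d\ge3$. Mountford and Mourrat [MM1, §1] predicted the corresponding asymptotics of the velocity and left them open. Kosygina [K] made a related conjecture.

Sznitman [Sz] proved quenched ballisticity in the continuum. The existence of a quenched velocity for $d\ge2$ is described in [K] as largely open.

**Weak disorder.** For $d\ge4$ and fixed $\lambda>0$, Flury [F2], Zygouras [Zy] and Ioffe–Velenik [IV1] proved that the quenched and annealed exponents of $\lambda+tV$ agree when $t<t^*(\lambda)$. Kosygina and Mountford [KM, §1] asked whether this holds at $\lambda=0$, and whether the threshold is locally uniform in $\lambda\in[0,\infty)$. The case $\lambda=0$ is also posed in [MM1, §1] and, in terms of the sets of subcritical drifts, in [I, §1].

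### New results

For $d\ge3$ let $g=\sum_nP(S_n=0)$. For $d=2$ let $g=1+\pi^{-1}\log(1/\varepsilon)$. Define
$$m=\mathbb E\left[\frac1{g+(e^V-1)^{-1}}\right],\qquad\text{so that}\quad \varepsilon/g\le m\le\varepsilon .$$
For $d\ge3$ this is the quantity introduced in [MM1].

**Theorem 1.** *Let $d\ge2$.*

*(a) There are $c_d,C_d\in(0,\infty)$, depending only on $d$, such that for every law of $V$*
$$\frac{c_d}{\sqrt m}\le\liminf_{|y|\to\infty}\frac{E_{Q_y}\tau_y}{|y|}\le\limsup_{|y|\to\infty}\frac{E_{Q_y}\tau_y}{|y|}\le\frac{C_d}{\sqrt m}.$$

*(b) If $\varepsilon$ is small enough in terms of $d$, there is a positive continuous function $v$ on the unit sphere such that*
$$E_{Q_y}\left|\frac{\tau_y}{|y|}-\frac1{v(\hat y)}\right|\to0\qquad(|y|\to\infty).\tag{1}$$
*As $\varepsilon\to0$, uniformly over laws and unit vectors $s$,*
$$v(s)\sim\sqrt{2m/d},\qquad \beta_V(s)\sim\sqrt{2dm}.$$

For $d\ge3$, the formula for $v$ is the prediction of [MM1]. For $d=2$, the formula for $\beta_V$ also goes beyond [KMZ, MM1, MM2]. For example, hard traps of density $p\to0$ in $\mathbb Z^2$ give $v\sim\sqrt{\pi p/\log(1/p)}$. No such polynomial bound holds for $d=1$, where the speed can be exponentially small in $1/\varepsilon$ [K].

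**Theorem 2.** *Let $d\ge4$ and $\Lambda<\infty$. There is $\varepsilon_0(d,\Lambda)>0$ with the following property. Suppose that $\mathbb EV<\infty$, $\mathbb E[1-e^{-V}]\le\varepsilon_0$ and $\lambda\in[0,\Lambda]$. Then (1) holds for the potential $\lambda+V$, with a positive continuous $v$. For this potential, almost surely as $|y|\to\infty$,*
$$E_{Q_y^\omega}\left|\frac{\tau_y}{|y|}-\frac1{v(\hat y)}\right|\to0,\qquad \log Z_y^\omega=-\beta_{\lambda+V}(y)+O(|y|^{1/2+\eta})\quad\text{for all }\eta>0 .$$
*In particular, $\alpha_{\lambda+V}=\beta_{\lambda+V}$ for every $\lambda\in[0,\Lambda]$, including $\lambda=0$.*

### Method

The strategy of combining a renewal structure with a second moment comes from [F2, Zy, IV1]. Here the correlation length $m^{-1/2}$ diverges as the potential becomes small, so estimates for a fixed law do not suffice.

The main new step is Proposition 5. It gives a renewal estimate at the correlation length, uniform in the law, for one walk and for two interacting walks. To define renewals we adapt the decomposition by memory length of [CFF], which was used in Ornstein–Zernike theory in [OV].

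Besides textbook facts about random walks, we use two classical results. Let $\mathcal R_n=\{S_0,\dots,S_{n-1}\}$ and $q_n=P(S_i\ne0\text{ for }1\le i<n)$.

- [DE] We have $E|\mathcal R_n|=\sum_{j\le n}q_j$. If $d\ge3$ then $q_n\to1/g$, and if $d=2$ then $q_n\sim\pi/\log n$.
- [DV] For each $\kappa>0$ there are $c,C>0$ such that $Ee^{-\kappa|\mathcal R_n|}\le C\exp(-cn^{d/(d+2)})$.

## 2. Behaviour at the correlation length

**Convention.** Except in Section 5, we fix a sequence of laws with $0<\varepsilon<1$ that converges weakly to the point mass at some $\lambda\in[0,\infty)$. We suppress its index. Statements are asserted for all sufficiently late terms, and unspecified limits are taken along the sequence. Unless stated otherwise, the constants $c,C$ do not depend on the term. All estimates are uniform in starting points and in the direction $u$ introduced below.

It suffices to prove Theorems 1(b) and 2 along such sequences, because a failure of either would produce such a sequence of counterexamples. For Theorem 2, pass to a subsequence along which the added constants converge, and absorb them into $V$.

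Put $\mu=m$ if $\lambda=0$, and $\mu=\lambda$ otherwise. Put $L=\lceil\mu^{-1/2}\rceil+1\ge2$.

For a path $\gamma$, let $T(\gamma)$ be its length, $X(\gamma)$ its displacement, and $p(\gamma)=(2d)^{-T(\gamma)}$. For a finite family $\Gamma$ of paths, let $\ell_\Gamma(x)$ count the visits to $x$, omitting the last vertex of each path. Set
$$V(\Gamma)=\sum_x\ell_\Gamma(x)V(x),\qquad w(\Gamma)=\mathbb Ee^{-V(\Gamma)}=e^{-\Phi(\Gamma)},\qquad \Phi(\Gamma)=\sum_x\phi(\ell_\Gamma(x)),$$
where $\phi(0)=0$ and $\phi(k)=-\log\mathbb Ee^{-kV}$.

The sequence $\phi$ is finite, nondecreasing and, by Cauchy–Schwarz, concave. Hence $\Phi$ is subadditive. Moreover,
$$w(\gamma\mid\Gamma):=w(\gamma,\Gamma)/w(\Gamma)$$
does not decrease when a path is added to $\Gamma$, and it is unchanged if that path does not meet $\gamma$.

**Lemma 3.** *Let $S,S'$ be independent walks with arbitrary starting points. For fixed $t>0$,*
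$$\max_{n,n'\le t/\mu}\big|\Phi(S[0,n],S'[0,n'])-\mu(n+n')\big|\to0\quad\text{in probability}.$$

*Proof.* If $\lambda>0$, then $n,n'$ are bounded and $\phi(k)\to\lambda k$, which proves the claim. Assume $\lambda=0$, so that $\varepsilon\to0$ and $\log(1/m)\sim\log(1/\varepsilon)$.

*Geometric variables.* Write $a=e^{-V}$ and $\tilde\chi(k)=\mathbb E[(1-a)a^k]\le\varepsilon$. Let
$$\chi(k)=\phi(k+1)-\phi(k)=-\log\big(1-\tilde\chi(k)/\mathbb Ea^k\big).$$
Then $\chi$ is nonincreasing and $\chi\ge\tilde\chi$. Since $\mathbb Ea^k\ge1-k\varepsilon$, we also have $\chi(k)\le(1+o(1))\tilde\chi(k)$ uniformly for $k\le\varepsilon^{-1/2}$.

Suppose $P(K=k)=q(1-q)^k$ for $k\ge0$, with $qg\to1$. Then $P(K\le\varepsilon^{-1/2})\to1$, and
$$E\tilde\chi(K)=\mathbb E\big[(q^{-1}+(e^V-1)^{-1})^{-1}\big]\sim m .$$
Using $E\chi(K)\le E[\chi(K)\mid K\le\varepsilon^{-1/2}]$, we obtain
$$E\chi(K)\sim m,\qquad E\phi(1+K)=q^{-1}E\chi(K)\sim gm.\tag{2}$$

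*The mean.* Let $\Phi_n=\Phi(S[0,n])$, $K_j=\#\{1\le i<j:S_i=S_0\}$ and $\kappa_j=E\chi(K_j)$. Ordering the visits to each site backwards in time gives $E\Phi_n=\sum_{j\le n}\kappa_j$.

The variable $K_j$ is at most the number of excursions from $S_0$ preceding the first one of length at least $j$. This number is geometric with parameter $q_j$. By (2) and [DE], $\liminf\kappa_{\lceil t/m\rceil}/m\ge1$ for every $t>0$.

If $J\ge1$ is an independent geometric time of mean $1/m$, then $K_J$ is geometric with
$$1/q=\sum_i(1-m)^iP(S_i=0)\sim g .$$
Thus (2) gives $\sum_jm(1-m)^{j-1}(\kappa_j/m)\to1$. Together with the pointwise lower bound, this shows that $t\mapsto\kappa_{\lceil t/m\rceil}/m$ tends to $1$ in $L^1$ on bounded intervals. Hence $E\Phi_n\to t$ whenever $mn\to t$.

*Concentration.* By subadditivity and independence of increments,
$$E\Phi_n^2\le2\sum_{i<n}E\big[(\Phi_{i+1}-\Phi_i)\,\Phi(S[i,n])\big]\le2(E\Phi_n)^2 .$$
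Let $mn\to t$, and fix $k$. We have $\Phi_n\le\Sigma$, where $\Sigma$ is a sum of $k$ independent copies of $\Phi_{\lceil n/k\rceil}$. Here $E(\Sigma-\Phi_n)\to0$ and $\limsup\operatorname{Var}\Sigma\le2t^2/k$. As $k$ is arbitrary, $\Phi_n\to t$ in probability. Monotonicity in $n$ makes the convergence locally uniform in $t$.

*Two walks.* Let $N=\lceil t/m\rceil$. For all $n,n'\le N$,
$$0\le\Phi(S[0,n])+\Phi(S'[0,n'])-\Phi(S[0,n],S'[0,n'])\le\sum_{x\in\mathcal R'_N}\phi(\ell_{S[0,N]}(x)).$$
By the Markov property, Cauchy–Schwarz and (2), the right side has mean at most
$$E\phi(1+K_N)\sum_xP^0(x\in\mathcal R_N)^2\le Cgm\,\big(2E|\mathcal R_N|-E|\mathcal R_{2N-1}|\big).$$
Here we identified the sum with the mean size of the intersection of two independent ranges from $0$. By [DE] the last bracket is $o(N/g)$, so the bound tends to zero. ∎

### Pieces

Fix a unit vector $u$, and call $u\cdot x$ the *level* of $x$. A *piece* is a path stopped when its level has first increased by at least $L$. Thus $L\le u\cdot X<L+1$ for each piece. A concatenation of pieces, possibly empty, is a *complete path*. Its decomposition into pieces is unique.

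Let $r(\gamma)$ be the least integer $r\ge1$ such that $\gamma$ lies in the cube $B(\cdot,rL)$ centred at its starting point. For a random walk piece, $\mu T$ and $r(\gamma)$ are uniformly tight, by the invariance principle.

Let $h_0$ be the positive multiple of $u$ with $Ee^{h_0\cdot S_1}=e^\mu$. Then $|h_0|\asymp1/L$, and $|h_0|\sim\sqrt{2dm}$ if $\lambda=0$. So there are constants $c_0>0$ and $A$ with $e^{c_0}\le e^{h_0\cdot X}\le A$ for every piece. Optional stopping gives
$$E\,e^{-\mu T+h_0\cdot X}=1.\tag{3}$$

Let $\sigma_r$ be the exit time from $B(S_0,rL)$. For integers $R,r\ge1$, and with $\gamma$ the first piece of the walk, define
$$\psi_R(x)=E^x\big[e^{-V(\gamma)+h_0\cdot X};\,r(\gamma)\le R\big],\qquad \Pi_r(x)=E^xe^{-V(S[0,\sigma_r])}.$$
These depend only on $V$ in $B(x,RL)$ and $B(x,rL)$, respectively.

**Lemma 4.** *(i) For fixed $R$ and $\eta>0$, $\mathbb P(\psi_R(x)>1+\eta)\to0$.*

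*(ii) There are a constant $c_1>0$ and $\delta\to0$ such that $\mathbb P(\Pi_r(x)>3de^{-c_1r})\le\delta^r$ for all $r\ge1$. In particular, $\mathbb E\Pi_r(x)\le Ce^{-c_1r}$.*

*Proof.* (i) Let $\bar\psi=E[e^{-\mu T+h_0\cdot X};r(\gamma)\le R]$, which is at most $1$ by (3). Lemma 3 and tightness give $\mathbb E\psi_R=\bar\psi+o(1)$ and $\mathbb E\psi_R^2=\bar\psi^2+o(1)$. Apply Chebyshev's inequality.

(ii) Choose $\eta>0$ with $e^{-c_0}(1+\eta)+\eta\le e^{-c_0/2}$, and then $R$ with $P(r(\gamma)>R)\le\eta$. Call $x$ *regular* if $\psi_R(x)\le1+\eta$. At a regular site, $E^xe^{-V(\gamma)}\le e^{-c_0/2}$.

At time $\sigma_r$, the walk has completed exactly $r$ pieces for one of the $2d$ coordinate directions $u$. For each such direction, let $x_1,\dots,x_r$ be the starting points of the first $r$ pieces. By the Markov property,
$$E^x\exp\Big(-V(\gamma_1,\dots,\gamma_r)+\tfrac{c_0}2\#\{j:x_j\text{ is regular}\}\Big)\le1 .$$
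Therefore
$$\Pi_r(x)\le2de^{-c_0r/4}+\sum_uP^x(\text{at least }r/2\text{ of the }x_j\text{ are not regular}).$$
Indices in the same class modulo $2R$ give disjoint cubes $B(x_j,RL)$. Fixing the walk and using (i), we see that each term of the sum has $\mathbb P$-mean at most $2^ro(1)^{r/(4R)}$. Markov's inequality proves (ii) with $c_1=c_0/4$. ∎

## 3. A uniform renewal structure

We consider three *chains* of pieces $\gamma_1,\gamma_2,\dots$.

1. The successive pieces of one walk, with weight $w$.
2. The pieces of two independent walks whose initial levels differ by at most $L+1$, with weight $w$. At each step, the walk with the lower level performs a piece; ties go to the first walk.
3. The same two-walk chain with an independent environment for each walk. Its weight $w^0$ is the product of the weights of the two walks.

In chains 2 and 3, the pair of current positions is a Markov chain, and the two levels continue to differ by at most $L+1$. The weight $w^0$ has the same monotonicity and locality properties as $w$, and until Section 6 we denote both by $w$.

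For several pieces, $T$ and $X$ denote total length and total displacement. By Lemma 3, for each fixed $N$,
$$w(\gamma_1,\dots,\gamma_N)\,e^{\mu T}\to1\quad\text{in probability, uniformly in the initial state}.\tag{4}$$

Let $x_j$ be the starting point of $\gamma_j$, and let $r_j=r(\gamma_j)$. The levels of the $x_j$ are nondecreasing, and two of any three consecutive pieces belong to the same walk. Hence $u\cdot(x_j-x_i)\ge L(j-i-1)/2$ for $i<j$. Also, $\gamma_i$ stays below level $u\cdot x_i+L+1$, and $\gamma_j$ stays above level $u\cdot x_j-\sqrt d\,r_jL$. With $b=6d$, it follows that for $i<j$:

- **(G1)** if $\gamma_j$ meets $\gamma_i$, then $j-i\le br_j$;
- **(G2)** if $j-i>b(r+r')$, then $B(x_i,rL)$ and $B(x_j,r'L)$ are disjoint.

For $0\le k<j$ put
$$w_{j,k}=w(\gamma_j\mid\gamma_{j-k},\dots,\gamma_{j-1}),\qquad \Delta_{j,k}=w_{j,k}-w_{j,k-1}\ge0,$$
with $w_{j,-1}=0$. Telescoping gives
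$$w(\gamma_1,\dots,\gamma_N)=\prod_jw_{j,j-1}=\sum_{k_1,\dots,k_N}\prod_j\Delta_{j,k_j}.$$
Call $i\in\{1,\dots,N-1\}$ a *cut* if it lies in none of the intervals $[j-k_j,j)$. Let $f(\gamma_1,\dots,\gamma_N)$ be the sum of the terms without cuts.

Since $\Delta_{j,k}$ depends only on $\gamma_{j-k},\dots,\gamma_j$,
$$w(\gamma_1,\dots,\gamma_N)=\sum_{0=i_0<\dots<i_n=N}\ \prod_{l=1}^nf(\gamma_{i_{l-1}+1},\dots,\gamma_{i_l}).\tag{5}$$
We have $0\le f\le w$ and $f(\gamma_1)=w(\gamma_1)$. For $N\ge2$ we have $f\le w-\prod_jw(\gamma_j)$, so (4) gives
$$E[f(\gamma_1,\dots,\gamma_N)]\to0\qquad\text{for fixed }N\ge2.\tag{6}$$

**Proposition 5.** *There are constants $c_2,C>0$ such that, for each of the three chains and all $N$,*
$$E\big[f(\gamma_1,\dots,\gamma_N)e^{h_0\cdot X}\big]\le Ce^{-c_2N}.$$

*Proof.* We may assume $N\ge4$. Given the pieces, choose $k_1,\dots,k_N$ independently of each other and of $V$, where $k_j=k$ has probability $\Delta_{j,k}/w_{j,j-1}$. The quantity to be bounded is then
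$$\mathbb EE\big[e^{-V(\gamma_1,\dots,\gamma_N)+h_0\cdot X};\text{ there is no cut}\big].\tag{7}$$
In chain 3, each piece uses the environment of its own walk.

Let $\theta=c_1/2$. Fix $\eta\in(0,1/4]$ and then an integer $R\ge1$ such that
$$(1+2\eta)A^\eta\le e^{\theta/(8b)},\qquad 3dA\sum_{r\ge R}e^{-c_1r+\theta(r+1)}\le\eta .$$

For $r\ge R$, call $x$ *$r$-bad* if $\Pi_r(x)>3de^{-c_1r}$, or if $r=R$ and $\psi_R(x)>1+\eta$. In chain 3 we ask that this hold in at least one of the two environments. The event depends only on the environment in $B(x,rL)$. By Lemma 4 its probability is at most $\delta^r$, for some $\delta\to0$. Let $\rho(x)$ be the largest $r$ for which $x$ is $r$-bad, or $0$ if there is none. It is almost surely finite.

Call a piece from $x$ *long* if $r(\gamma)>\max(R,\rho(x)+1)$. If a long piece has $r(\gamma)=r+1$, then $r\ge R$, the piece leaves $B(x,rL)$, and $x$ is not $r$-bad. The choice of $R$ therefore gives
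$$E^x\exp\big(-V(\gamma)+h_0\cdot X+\theta r(\gamma)\mathbf 1_{\{\gamma\text{ long}\}}\big)\le(1+2\eta)A^{\mathbf 1_{\{\rho(x)>0\}}}.\tag{8}$$
Indeed, long pieces contribute at most $\eta$. The others contribute at most $\psi_R(x)\le1+\eta$ if $\rho(x)=0$, and at most $A$ in any case.

Write $\rho_j=\rho(x_j)$. Let $J$ be the union of the integer intervals $[j-2b\rho_j,j+2b\rho_j]$ over those $j\le N$ with $\rho_j>0$. By (G1), $k_j\le br_j$. If $r_j>R$ and $\gamma_j$ is not long, then $r_j\le\rho_j+1\le2\rho_j$, so $[j-k_j,j)\subset J$. Thus the absence of cuts implies
$$N-1\le|J|+b\sum_{j:\,\gamma_j\text{ long}}r_j+bR\,\#\{j:r_j\le R,\ k_j>0\}.$$
At least one of the following three cases must then occur.

*Case 1: $|J|<\eta N$ and $\sum_{\rm long}r_j\ge N/(4b)$.* Fewer than $\eta N$ indices have $\rho_j>0$. Iterating (8) in a fixed environment bounds the contribution to (7) by
$$e^{-\theta N/(4b)}(1+2\eta)^NA^{\eta N}\le e^{-\theta N/(8b)}.$$

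*Case 2: $|J|\ge\eta N$.* Fix the pieces. By the Vitali covering lemma, some disjoint subfamily of the intervals has total size at least $|J|/3$. Put $s_j=\rho_j$ on this subfamily, and $s_j=0$ otherwise. Then $\sum s_j\ge\eta N/(15b)$.

For any deterministic choice of $(s_j)$ with disjoint intervals, (G2) shows that the events "$x_j$ is $s_j$-bad", for $s_j>0$, are independent. A union bound shows that this case has probability at most
$$\sum_{s_j\ge0,\ \sum s_j\ge\eta N/(15b)}\delta^{\sum s_j}\le\delta^{\eta N/(30b)}(1-\sqrt\delta)^{-N}.$$

*Case 3: at least $N/(4W)$ indices have $r_j\le R$ and $k_j>0$, where $W=bR$.* If $r_j\le R$, then by (G1) the conditional probability of $k_j>0$ given the pieces is
$$p_j=1-w_{j,0}/w_{j,W\wedge(j-1)}.$$
The variable $p_j\in[0,1]$ depends only on the pieces with indices in $[j-W,j]$. By (4) and the Markov property, its conditional mean given the pieces before this window is $o(1)$, uniformly.

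From the indices in question we can select at least $N/(4W(W+1))$ whose mutual distances exceed $W$. So this case has probability at most $2^No(1)^{N/(4W(W+1))}$.

Cases 2 and 3 thus have probability $o(1)^N$. The integrand in (7) is at most $A^N$, so their contribution is eventually at most $e^{-N}$. ∎

### The law of a block

Put $h=h_0+tu/L$ with $|t|\le c_2/4$. For all three chains, Proposition 5 and (6) give
$$E\big[f(\gamma_1,\dots,\gamma_N)e^{h\cdot X}\big]\le Ce^{-c_2N/2},\qquad \sum_{N\ge2}N\,E\big[f(\gamma_1,\dots,\gamma_N)e^{h\cdot X}\big]\to0.\tag{9}$$
By (3) and (4), the term with $N=1$ is at least $e^t-o(1)$ for $t>0$, and at most $e^t+o(1)$ for $t<0$. By continuity, there is $t=t(u)\to0$ for which
$$\mathbf P(\gamma)=p(\gamma)f(\gamma)e^{h\cdot X(\gamma)}$$
is a probability measure on nonempty complete paths from $0$. From now on $h=h(u)$ denotes this vector.

Call a sample from $\mathbf P$ a *block*, and put $\bar X=\mathbf EX$ and $\bar T=\mathbf ET$. Concatenate i.i.d. blocks, and let $Y_n$ and $\mathsf T_n$ be the position and length after $n$ blocks. Each block raises the level by at least $L$. By (5), every complete path $\gamma$ from $0$ satisfies
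$$p(\gamma)w(\gamma)e^{h\cdot X(\gamma)}=\sum_{n\ge0}\mathbf P(\text{the first }n\text{ blocks form }\gamma).\tag{10}$$
Write $H(z)=\sum_{n\ge0}\mathbf P(Y_n=z)$.

Let $\sigma$ be a finite stopping time. Separate the blocks with more than $n$ pieces, and use $f\le w$ for the others. This gives $\mathbf P(\sigma\le T)\le Ce^{-cn}+C^nE\,w(S[0,\sigma])$. Optimizing over $n$,
$$\mathbf P(\sigma\le T)\le C\big(E\,w(S[0,\sigma])\big)^c.\tag{11}$$

Lemma 4 gives $Ew(S[0,\sigma_r])\le Ce^{-c_1r}$. Also $P(\sigma_r>n)\le Ce^{-cn/(rL)^2}$. Taking $r$ of order $(n/L^2)^{1/3}$ bounds $Ew(S[0,n])$, and (11) yields
$$\mathbf P(r(\gamma)>r)\le Ce^{-cr},\qquad \mathbf P(T>tL^2)\le Ce^{-ct^{1/3}}.\tag{12}$$

Let $\tilde P=e^{-\mu T+h_0\cdot X}P$ on single pieces. This is the law of a piece of the walk whose steps are exponentially tilted by $h_0$. By (4), (9) and $L|h-h_0|\to0$, the total variation distance between $\mathbf P$ and $\tilde P$ tends to zero.

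The bounds (12) also hold for $\tilde P$, because $\tilde P(\sigma\le T)\le AEe^{-\mu\sigma}$. So the means of $X/L$ and $T/L^2$ under the two laws differ by $o(1)$.

When $\lambda=0$, a tilted step has mean $h_0/d+o(|h_0|)$. Wald's identity under $\tilde P$ now gives
$$\bar X/\bar T=\sqrt{2m/d}\,(u+o(1)),\qquad h=\sqrt{2dm}\,(u+o(1))\qquad(\lambda=0).\tag{13}$$

## 4. The annealed velocity

Fix a sufficiently late law of the sequence, and write $\beta=\beta_V$. In this section, constants may depend on the law, but not on $u$ or $y$. Put
$$\nu=d/(d+2),\qquad w_y=w(S[0,\tau_y])\mathbf 1_{\{\tau_y<\infty\}}.$$
Since $\Phi(S[0,n])\ge\phi(1)|\mathcal R_n|$, [DV] and (11) give
$$Ew(S[0,n])\le Ce^{-cn^\nu},\qquad \mathbf P(T\ge n)\le Ce^{-cn^\nu}.\tag{14}$$
Consequently, for each $\eta>0$,
$$\mathbf P\Big(\max_{i\le n}|Y_i-i\bar X|>\eta n\Big)\le Ce^{-cn},\qquad \mathbf P\Big(\max_{i\le n}|\mathsf T_i-i\bar T|>\eta n\Big)\le Ce^{-cn^\nu}.\tag{15}$$
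The first bound is Cramér's, using (12). For the second, truncate the lengths at $n$, at a cost $Cne^{-cn^\nu}$. If $\theta=\pm c'n^{\nu-1}$ with $c'$ small, then $|\theta|(T\wedge n)\le c'T^\nu$. Hence $\log\mathbf Ee^{\theta(T\wedge n)}\le\theta\mathbf E(T\wedge n)+C\theta^2$, and the exponential Chebyshev inequality applies.

**Upper bound on $Z_y$.** Let $\zeta_t$ be the first time at which the level is at least $t\ge0$. The longest complete initial segment of $S[0,\zeta_t]$ ends at a level in $(t-L,t+1)$. At most two of the $Y_i$ have such a level. By (10),
$$Ew(S[0,\zeta_t])\le Ce^{-|h|t},\qquad\text{and hence}\qquad Z_y\le Ce^{-h\cdot y}\ \text{ for all }y.\tag{16}$$

**Lower bound on $Z_y$.** We claim that, uniformly in $u$ and in $y$ within distance $\sqrt d$ of the ray $\mathbb R_+\bar X$,
$$Z_y\ge\exp\big(-h\cdot y-o(\sqrt{|y|})\big)\qquad(|y|\to\infty).\tag{17}$$
Fix $\eta>0$, and let $n=\lfloor|y|/|\bar X|\rfloor$. For large $|y|$,
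$$\mathbf P\big(|Y_n-y|\le\eta\sqrt{|y|}\big)\ge c(\eta)>0,$$
uniformly in $u$. This follows from (12) and the central limit theorem for triangular arrays, applied along subsequences on which the covariances converge.

On this event the first $n$ blocks contain at most $|y|$ pieces. So for some $N$, the complete paths with $N$ pieces that end within $\eta\sqrt{|y|}$ of $y$ have total weight (10) at least $c(\eta)/|y|$.

None of these paths is an initial segment of another. Extend each by a shortest path to $y$. Each added step multiplies $pw$ by at least $e^{-\phi(1)}/2d$. We obtain
$$Z_y\ge c(\eta)|y|^{-1}e^{-h\cdot y-C\eta\sqrt{|y|}},$$
which proves (17).

**Comparison with the blocks.** For $u\cdot y\ge0$, $I\subset\mathbb N$ and $\rho\ge1$,
$$e^{h\cdot y}E[w_y;\tau_y\in I]\le Ce^{-c\rho}+e^{C\rho}\sum_i\mathbf P\big(|Y_i-y|\le C\rho,\ \operatorname{dist}(\mathsf T_i,I)\le C\rho\big).\tag{18}$$
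By (16), the first term bounds the contribution of paths that reach level $u\cdot y+\rho$ before $\tau_y$. Extend every other path by steps in a coordinate direction $e$ with $u\cdot e\ge d^{-1/2}$, until it is complete. This takes at most $C\rho$ steps and loses at most a factor $e^{C\rho}$. The extension is injective, since stopping at the first visit to $y$ undoes it. Now (10) gives (18).

When $C\rho\le|y|/2$, only indices $i\le|y|$ contribute to the sum.

**Every direction is the direction of some $\bar X$.** Let $\mathcal K=\{k:k\cdot x\le\beta(x)\text{ for all }x\}$. By (16), $h(u)\in\mathcal K$. By (17), $h(u)\cdot\bar X=\beta(\bar X)>0$. So $h(u)$ is the nonzero endpoint of the segment $\mathcal K\cap\mathbb R_+u$.

Given a unit vector $s$, choose $k\in\mathcal K$ with $k\cdot s=\beta(s)$, and put $u=u(s)=k/|k|$. Then $h(u)=k$.

We must have $s=\bar X/|\bar X|$. Otherwise, apply (18) with $y=\lfloor ns\rfloor$, $I=\mathbb N$ and $\rho=\kappa|y|$, for a small $\kappa>0$. By (15), $e^{h\cdot y}Z_y$ would decay exponentially, contradicting $h\cdot s=\beta(s)$.

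For $u=u(s)$, define
$$v(s)=|\bar X|/\bar T\in[c,1].$$

**Concentration of $\tau_y$.** For each $\eta>0$, uniformly in $s$ and in $y$ within $\sqrt d$ of $\mathbb R_+s$,
$$E\Big[(\tau_y+|y|)\,w_y;\ \big|\tau_y-|y|/v(s)\big|>\eta|y|\Big]\le Ce^{-\beta(y)-c|y|^\nu}.\tag{19}$$
To prove this, note that $h\cdot y=\beta(y)+O(1)$. Use (18) with $\rho=\kappa|y|^\nu$, taking for $I$ the set of times in (19).

Suppose that $|Y_i-y|$, $|Y_i-i\bar X|$ and $|\mathsf T_i-i\bar T|$ are all at most $\eta'|y|$. Then $\big|\mathsf T_i-|y|/v(s)\big|\le C\eta'|y|$. For small $\eta'$, (15) therefore bounds the sum in (18) by $Ce^{-c|y|^\nu}$, with $c$ independent of $\kappa\le1$.

Choosing $\kappa$ small proves (19) on the event $\{\tau_y\le|y|^3\}$. By (14), the complementary event contributes at most $Ce^{-c|y|^{3/2}}$.

**Proof of Theorem 1(b).** Since $\nu\ge1/2$, dividing (19) by (17) gives
$$E_{Q_y}\big|\tau_y/|y|-1/v(s)\big|\to0,$$
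with the same uniformity. This proves (1), for every $\lambda\ge0$. It also shows that $v$ is continuous, because a single remote $y$ lies within $\sqrt d$ of the rays in two sufficiently close directions.

When $\lambda=0$, (13) gives $v(s)\sim\sqrt{2m/d}$ and $s=u+o(1)$. Hence $\beta(s)=h\cdot s\sim\sqrt{2dm}$. ∎

## 5. Proof of Theorem 1(a)

Part (b) covers $\varepsilon\le\varepsilon_1$, for some $\varepsilon_1=\varepsilon_1(d)>0$. Suppose $\varepsilon\ge\varepsilon_1$. Then $c\le m\le1$ and $\tau_y\ge|y|$, so it suffices to prove $E_{Q_y}\tau_y\le C|y|$. In this section all constants depend only on $d$. The argument is a version of the modification of the environment in [KM, Lemma 2.2].

Call $z$ an *obstacle* if $1-e^{-V(z)}>\varepsilon_1/2$. This has probability at least $\varepsilon_1/2$. Let $\mathsf d(x)$ be the sup-distance from $x$ to the nearest obstacle, and let
$$G^\omega(z,z')=\sum_{\gamma:z\to z'}p(\gamma)e^{-V(\gamma)}$$
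be the Green function of the killed walk. From $z'$, the walk can go directly to an obstacle and be killed there. Hence
$$G^\omega(z,z')\le G^\omega(z',z')\le C^{\mathsf d(z')+1}.$$
Let $\ell(x)$ be the local time before $\tau_y$, and let $\mathcal R=\mathcal R_{\tau_y}$. The Markov property at the first visit to $x$ gives
$$E_{Q_y}[\ell(x);\mathsf d(x)=r]\le C^{r+1}Q_y(x\in\mathcal R,\ \mathsf d(x)=r).\tag{20}$$

Let $r\ge1$ and $B=B(x,r)$. Since $d\ge2$, there is a connected set $U\subset B$ with $|U|\le Cr^{d-1}$ that contains the inner boundary of $B$ and $B\cap\{0,y\}$.

Suppose $\mathsf d(x)=r$, so that $B$ contains no obstacle. Split a crossing path that meets $B$ at its first and last visits $z,z'\in U$ to $B$. The possible middle parts have total weight at most $G^\omega(z,z')\le C^{2r+1}$. Replace the middle part by a fixed self-avoiding path in $U$ from $z$ to $z'$. This has weight at least $e^{-Cr^{d-1}}$, and the new path determines the two outer parts.

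Thus the weight of the crossing paths meeting $B$ is at most $e^{Cr^{d-1}}W^\omega$, where $W^\omega$ is the weight of those that meet $B$ but avoid $B\setminus U$. The variable $W^\omega$ is independent of the event that $B\setminus U$ contains no obstacle. Taking expectations,
$$Q_y(x\in\mathcal R,\ \mathsf d(x)=r)\le e^{Cr^{d-1}-cr^d}\,Q_y\big(S[0,\tau_y]\text{ meets }B(x,r)\big).$$
Insert this in (20), and sum over $x$ and $r$. The result is $E_{Q_y}\tau_y\le CE_{Q_y}|\mathcal R|$.

Finally, by Jensen's inequality,
$$e^{\phi(1)E_{Q_y}|\mathcal R|}\le E_{Q_y}e^{\Phi(S[0,\tau_y])}\le Z_y^{-1}\le(2d\,e^{\phi(1)})^{|y|_1}.$$
Since $\phi(1)\ge\varepsilon_1$, this gives $E_{Q_y}|\mathcal R|\le C|y|$. ∎

## 6. The second moment for $d\ge4$

We return to the sequence of laws, with constants uniform along it.

**Lemma 6.** *Let $d\ge4$, and let $Y'$ be an independent copy of $Y$. For every cube $B$ of side $L$,*
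$$\sum_{i,j\ge0}\mathbf P(Y_i-Y_j'\in B)\le C.$$

*Proof.* Let $\xi=X/L$. By (12), its moments are uniformly bounded. Also $|\mathbf E\xi|\ge1$. We first check that $\mathbf E(k\cdot\xi)^2\ge c|k|^2$.

If $\lambda=0$, use the fact that $\mathbf P$ is close in total variation to $\tilde P\ge e^{-\mu T}P$. Along any subsequence on which $u$ converges, the $P$-law of $(\mu T,\xi)$ converges to that of the Brownian hitting time and position of the hyperplane $\{u\cdot x=1\}$. The support of that position spans $\mathbb R^d$, which gives the bound.

If $\lambda>0$, then $L$ is fixed. Choose a coordinate direction $e$ with $u\cdot e\ge d^{-1/2}$. Consider the straight piece in direction $e$, and the $d-1$ pieces that first take one step along another axis and then follow $e$. They have bounded lengths, probabilities bounded below, and linearly independent displacements. This again gives the bound.

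Let $\varphi(k)=\mathbf Ee^{ik\cdot\xi}$. By Taylor's formula there is a small constant $c'$ such that, for $|k|\le c'$,
$$\operatorname{Re}(1-\varphi(k))\ge c|k|^2,\qquad|\operatorname{Im}\varphi(k)-k\cdot\mathbf E\xi|\le C|k|^2 .$$
Thus $|1-\varphi(k)|\ge c(|k\cdot\mathbf E\xi|+|k|^2)$ on this ball.

Majorize the indicator of a unit cube by a nonnegative function whose Fourier transform is bounded and supported in $\{|k|\le c'\}$. For $1/2\le t<1$, use Fourier inversion and $|1-t\varphi|\ge t|1-\varphi|$, and integrate first in the direction of $\mathbf E\xi$. This gives
$$\sum_{i,j}t^{i+j}\mathbf P(Y_i-Y_j'\in B)\le C\int_{|k|\le c'}\frac{dk}{|1-t\varphi(k)|^2}\le C\int_{k'\in\mathbb R^{d-1},\,|k'|\le c'}\frac{dk'}{|k'|^2}.$$
The last integral is finite because $d\ge4$. Let $t\uparrow1$. ∎

For $t>0$, let $\mathcal A_t$ be the set of complete paths from $0$ stopped at the first endpoint of a piece whose level is at least $t$. Put
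$$M_t=\sum_{\gamma\in\mathcal A_t}p(\gamma)e^{h\cdot X(\gamma)-V(\gamma)}.$$

**Proposition 7.** *If $d\ge4$, then uniformly in $u$ and $t$, $\mathbb EM_t=1-o(1)$ and $\mathbb EM_t^2\le5$.*

*Proof.* By (10), $\mathbb EM_t$ is the probability that the first piece to end at level at least $t$ also ends a block. Otherwise, some block with $N\ge2$ pieces starts at a level in $[t-N(L+1),t)$. At most $2N$ of the $Y_i$ have such a level. By (9),
$$0\le1-\mathbb EM_t\le2\mathbf E[N;N\ge2]\to0 .$$

For states $\mathbf x=(x,x')$ and $\mathbf z=(z,z')$ of chain 2, define the kernel
$$F(\mathbf x,\mathbf z)=\sum_{N\ge1}E^{\mathbf x}\big[f(\gamma_1,\dots,\gamma_N)e^{h\cdot X};\text{ the state after }N\text{ steps is }\mathbf z\big],$$
and let $\mathcal G=\sum_{n\ge0}F^n$. Define $f^0$, $F^0$ and $\mathcal G^0$ in the same way for chain 3.

By (5) and the Markov property, $\mathcal G$ is given by the formula for $F$ with $w$ in place of $f$ and with $N\ge0$. The same holds for $\mathcal G^0$ with $w^0$. A realization of the chain is determined by its two complete paths, so (10) gives
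$$\mathcal G^0(\mathbf x,\mathbf z)\le H(z-x)H(z'-x').\tag{21}$$

Let $D=|F-F^0|$, entrywise. We claim that
$$\sum_{\mathbf z}D(\mathbf x,\mathbf z)\le\min\big\{o(1),\,Ce^{-c\|x-x'\|/L}\big\}.\tag{22}$$
The terms with $N=1$ cancel, so the first bound follows from (9).

For the second, note that $f=f^0$ unless the two walks meet. If they meet and $2rL\le\|x-x'\|$, then one of them runs at least until its exit time $\sigma_r$. Both $f$ and $f^0$ are at most the weight of that walk alone. By (9) and Lemma 4, the sum in (22) is therefore at most $Ce^{-cn}+C^ne^{-c_1r}$ for every $n\ge1$. Taking $n$ to be a small multiple of $r$ proves (22).

Group the states $\mathbf z$ according to the cube of side $L$ containing $z-z'$. By (21), (22) and Lemma 6, every row sum of $\mathcal G^0D$ is at most
$$\vartheta:=C\sum_{k\in\mathbb Z^d}\min\{o(1),Ce^{-c\|k\|}\},$$
and $\vartheta\to0$ by dominated convergence.

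Let $\Sigma_t$ be the set of states in which both levels lie in $[t,t+L+1)$. At most two of the $Y_i$ have a level in any such interval. So (21) gives $\mathcal G^0(\mathbf x,\Sigma_t)\le4$ for every $\mathbf x$.

Since the lower walk always moves, every pair of paths in $\mathcal A_t$ arises from chain 2 started at $(0,0)$, and it ends in $\Sigma_t$. Expanding the powers of $F\le F^0+D$, we conclude that
$$\mathbb EM_t^2\le\mathcal G\big((0,0),\Sigma_t\big)\le\sum_{k\ge0}\big[(\mathcal G^0D)^k\mathcal G^0\big]\big((0,0),\Sigma_t\big)\le\frac4{1-\vartheta}\le5 .\qquad∎$$

## 7. Proof of Theorem 2

Fix a sufficiently late law of the sequence, with $\mathbb EV<\infty$ and $d\ge4$. Constants may again depend on this law. Statement (1) was proved in Section 4. Fix $\eta\in(0,1/100)$.

We use the inequality $Z^\omega(x,z)\ge Z^\omega(x,x')Z^\omega(x',z)$, which follows from the Markov property. The next lemma uses the disjoint-paths device of Cox and Durrett [CD].

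**Lemma 8.** *Let $\rho=n^{1/2+3\eta}$. Almost surely, for all large $n$ and all $x,z$ with $|x|,|z|\le2n$ and $|x-z|\le\rho$,*
$$-\log Z^\omega(x,z)\le V(x)+2\rho\log^2n .$$

*Proof.* Two distinct non-adjacent sites are joined by $2d$ paths with disjoint interiors. This follows from Menger's theorem: a finite separating set leaves one of the sites in a finite component, and so meets all $2d$ coordinate rays from that site. Fix such paths in a translation-covariant way. For adjacent sites use the edge between them.

Let $\mathsf c(z,z')$ be the minimum, over the chosen paths, of the sum of $V$ over the interior plus $\log(2d)$ times the length. Put $\mathsf c(z,z)=0$. Let $x^*$ be a neighbour of $x$ that minimizes $V$, and set
$$\Xi(x)=V(x^*)+\max\{\mathsf c(z,z'):|z-x|_1\le2,\ |z'-x|_1\le2\}.$$
The field $\Xi$ is stationary and has finite range of dependence. Each nonconstant term is a minimum of $2d$ independent integrable variables, so $\mathbb P(\Xi>t)\le Ct^{-2d}$. By Borel–Cantelli, $\Xi(x)\le|x|^{1/2+\eta}$ for all but finitely many $x$. Thus $\Xi\le\rho$ on $\{|x|\le3n\}$ for all large $n$.

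For each pair $x,z$, fix a shortest path $x=x_0,\dots,x_k=z$, so that $k\le d\rho$. Travelling through $x_0^*,\dots,x_k^*$ gives
$$-\log Z^\omega(x,z)\le V(x)+2\log(2d)+\sum_{i=0}^k\Xi(x_i).$$
Split the sum into a fixed number $K$ of sums of independent variables. Since $\mathbb Ee^{(\Xi\wedge\rho)/\rho}\le1+2\mathbb E\Xi/\rho$, Hölder's inequality gives
$$\mathbb E\exp\Big(\frac1{K\rho}\sum_i(\Xi(x_i)\wedge\rho)\Big)\le C .$$
So the truncated sum exceeds $\rho\log^2n$ with probability at most $Ce^{-(\log^2n)/K}$. This is summable over $n$ and the $O(n^{2d})$ pairs. ∎

**Crossing a tube.** Given a large $y$, put $n=\lceil|y|\rceil$, $u=u(\hat y)$, $t=u\cdot y$ and $r=n^{1/2+\eta}$. By Section 4, $y\in\mathbb R_+\bar X$ and $h\cdot y=\beta(y)$.

Let $M'$ be the part of $M_t$ coming from paths that

- stay within distance $r$ of the segment $[0,y]$, and
- end at a site $z$ with $|z-y|\le r$ and $V(z)\le\sqrt n$.

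With $\mathbf P$-probability tending to one as $n\to\infty$, uniformly in $u$, we have $\max_{i\le n}|Y_i-i\bar X|\le n^{(1+\eta)/2}$, and each of the first $n$ blocks has diameter at most $\sqrt n$. This follows from (12) and Kolmogorov's inequality.

Suppose that this event occurs and that the first $i$ blocks form a path in $\mathcal A_t$. Then $i\le n$ and $u\cdot Y_i=t+O(1)$, so $|i\bar X-y|=O(n^{(1+\eta)/2})$. Both geometric restrictions therefore hold.

The last vertex of a complete path has not been visited earlier, so its potential is independent of $V(\gamma)$. Now (10) and Proposition 7 give $\mathbb EM'\ge1/2$ for large $n$, and $\mathbb E(M')^2\le5$. By the Paley–Zygmund inequality,
$$\mathbb P(M'\ge1/4)\ge1/80 .$$

**Independent tubes.** Choose $\lceil n^\eta\rceil$ disjoint lattice translates of the tube, using translation vectors of length at most $Cn^{1/2+2\eta}$. The corresponding copies of $M'$ are independent. The probability that all of them are less than $1/4$ is at most $(79/80)^{n^\eta}$, which is summable over $y\in\mathbb Z^d$.

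Each copy has at most $Cn^d$ possible endpoints, and $h\cdot X\le\beta(y)+C$ on $\mathcal A_t$. So almost surely, for all large $y$, there are sites $x,z$ with
$$|x|,\,|z-y|\le Cn^{1/2+2\eta},\qquad V(z)\le\sqrt n,\qquad Z^\omega(x,z)\ge cn^{-d}e^{-\beta(y)}.$$
Join $0$ to $x$ and $z$ to $y$ using Lemma 8. Almost surely, for all large $y$,
$$Z_y^\omega\ge\exp\big(-\beta(y)-|y|^{1/2+4\eta}\big).\tag{23}$$

**Conclusion.** By (16), Markov's inequality and Borel–Cantelli, almost surely $Z_y^\omega\le|y|^{d+1}e^{-\beta(y)}$ for all large $y$. Since $\eta$ is arbitrarily small, this and (23) prove the estimate on $\log Z_y^\omega$. In particular, $\alpha=\beta$.

Apply the same argument to (19). For each rational $\eta'>0$, almost surely for all large $y$,
$$Z_y^\omega\,E_{Q_y^\omega}\Big[\tau_y+|y|;\ \big|\tau_y-|y|/v(\hat y)\big|>\eta'|y|\Big]\le|y|^{d+1}e^{-\beta(y)-c|y|^\nu}.$$
Here $\nu\ge2/3>1/2+4\eta$. Dividing by (23) shows that the expectation tends to zero. As $\eta'$ is arbitrary,
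$$E_{Q_y^\omega}\left|\frac{\tau_y}{|y|}-\frac1{v(\hat y)}\right|\to0\quad\text{almost surely}.\qquad∎$$
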